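\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\title[Equivariant nonabelian Poincar\'e duality]{A short proof of equivariant nonabelian Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

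\begin{abstract}
Let $G$ be a finite group and $V$ an orthogonal $G$-representation. Zou's equivariant nonabelian Poincar\'e duality theorem (eNPD) identifies the factorization homology of a $V$-framed manifold with a mapping space. We reprove it, together with its two group completion statements, by comparing germs along closed subsets. The main step is to empty a family of configurations along a wall around an arbitrary closed invariant set. This reduces the theorem to a calculation at one orbit. The equivariant approximation theorem is proved along the way, and we use no transversality, handle decompositions, equivariant triangulations or induction over subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonabelian Poincar\'e duality: history}
May \cite{May72}, Segal \cite{Seg73} and McDuff \cite{McD} showed that spaces of configurations approximate spaces of compactly supported maps or sections. Nonabelian Poincar\'e duality, due to Salvatore \cite{Sal}, Lurie \cite{HA} and Ayala--Francis \cite{AF}, extends this to configurations whose labels can be multiplied. For a finite group $G$, the approximation theorem is due to Hauschild \cite{Hau} and Rourke--Sanderson \cite{RS}. Building on the latter, Zou \cite{Zou} proved the equivariant duality theorem in the bar construction model of Andrade \cite{And}. We give a new proof of that theorem, for the same model and the same map.

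\subsection{The definition of the duality map}
We recall the constructions of \cite{Zou}. Fix $G$ and a finite-dimensional orthogonal representation $V$. A \emph{$V$-framed manifold} is a smooth $G$-manifold $M$, second countable and without boundary, with an isomorphism of $G$-vector bundles $\mathrm{T}M\cong M\times V$. The framings turn the derivative of an embedding $f\colon M'\to M$ into a map $df\colon M'\to GL(V)$. A \emph{framed embedding} is a smooth embedding $f$, not necessarily equivariant, together with a Moore path, on each component of $M'$, from the constant map $1$ to $df$. Composition concatenates the paths, and $G$ acts by conjugation.

Let $\cE_M$ be the $G$-space of framed embeddings $V\to M$, with the weak $C^\infty$ topology on embeddings and the compact-open topology on paths. Let $\mathscr{D}_M(k)\subset\cE_M^k$ consist of the tuples with disjoint images. For a based $G$-space $X$ put
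\[
\D_MX=\coprod_{k\ge0}\mathscr{D}_M(k)\times_{\Sigma_k}X^k\big/\sim,
\]
where $\sim$ deletes disks labeled by the base point. Then $\D=\D_V$ is a monad, written $\D_V^{\mathrm{fr}_V}$ in \cite{Zou}, and $\D_M$ is a right $\D$-module. The \emph{scanning map} $s\colon\D_MX\to\Map_*(M^+,\Sigma^VX)$ is
\begin{equation}\label{eq:scan}
s[e_1,\dots,e_k;x_1,\dots,x_k](m)=
\begin{cases}
e_i^{-1}(m)\wedge x_i&\text{if }m\in e_i(V),\\
*&\text{if there is no such }i.
\end{cases}
\end{equation}
The case $M=V$ makes $\Sigma^V$ a right $\D$-module, and $s$ is a map of right $\D$-modules. For a $\D$-algebra $A$, set
\[
\int_MA=|\D_M\D^\bullet A|,\qquad Y_\bullet=\Sigma^V\D^\bullet A,\qquad \B^VA=|Y_\bullet|.
\]
The duality map is the composite
\[
p_M\colon\int_MA\xrightarrow{\ |s|\ }|\Map_*(M^+,Y_\bullet)|\longrightarrow\Map_*(M^+,\B^VA).
\]
As in \cite[Section 4.2]{Zou}, $A$ is assumed to be nondegenerately based.

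\subsection{Main results}
A $G$-space is \emph{$G$-connected} if its $H$-fixed points are path connected for every subgroup $H$. If $M=N\times\bR^k$, framed embeddings of the second factor make $p_M$ a map of $\mathrm{E}_k$-algebras in $G$-spaces. An $\mathrm{E}_1$-map $C\to C'$ is a \emph{weak group completion} if each $C^H\to C'^H$ is identified, by a weak equivalence of targets, with $C^H\to\Omega\B(C^H)$. An $\mathrm{E}_2$-map is a \emph{group completion} if each $\pi_0(C'^H)$ is a group and $H_*(C^H)[\pi_0(C^H)^{-1}]\to H_*(C'^H)$ is an isomorphism with all field coefficients.

\begin{thm}[Zou]\label{thm:main}
Let $M$ be a $V$-framed manifold and $A$ a $\D$-algebra.
\begin{enumerate}
\item \textup{(eNPD)} For $G$-connected $A$, the map $p_M$ is a weak $G$-equivalence.
\item For $V=W\oplus\bR$ and $M=N\times\bR$ with $N$ a $W$-framed manifold, $p_M$ is a weak group completion.
\item For $V=W\oplus\bR^2$ and $M=N\times\bR^2$ with $N$ a $W$-framed manifold, $p_M$ is a group completion.
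\end{enumerate}
\end{thm}

Part (1) is proved in Section~\ref{sec:NPD}, and parts (2) and (3) in Section~\ref{sec:grp}. No finiteness condition is placed on $M$ or $N$.

Here is the argument for (1). For a closed invariant set $K\subset M$, let $\Phi(K)$ be the space of germs along $K$ of equivariant labeled configurations. We claim that $\Phi$ takes unions to homotopy pullbacks. Locally in the parameters, a family of germs along a closed set $L$ consists of finitely many moving particles, and their labels can be contracted to the base point. We run this contraction only near a wall surrounding $L$. Once the wall is empty, its two sides can be varied independently, and the claim follows (Lemma~\ref{lem:wall}).

Germs of maps have the same property. A natural transformation between two such functors is an equivalence as soon as it is one on orbits (Lemma~\ref{lem:orbits}). We apply this twice: to the scanning map, and to the map that commutes geometric realization past $\Map_*(M^+,-)$. The shape of $L$ never matters, so nothing has to be adapted to the orbit types of $M$.

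\subsection{Comparison to other work}
We keep the outline of \cite{Zou}, which follows May \cite{May72} and Miller \cite{Mil}: treat free algebras, then realize. In \cite{Zou}, the first step compares several scanning maps and quotes \cite{RS}, whose proof uses equivariant transversality and the compression theorem. The second step uses an equivariant triangulation and an induction on cells with connectivity estimates, refining \cite[Lemma 5.4]{CW}. Lemmas~\ref{lem:orbits} and~\ref{lem:wall} replace both arguments.

Horev--Klang--Zou \cite{HKZ} give another proof, for coefficients $\Omega^VY$, using parametrized higher categories and equivariant handle decompositions. To reach a given algebra $A$ from it one also needs the recognition principle \cite{GM}, and hence the approximation theorem. Juran \cite{Jur} extends the recognition principle to all grouplike algebras, with \cite{Hau} and \cite{HKZ} as inputs. We do not reprove that extension.

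Several of our ideas are old. Germs along closed sets and comparison on stalks come from Gromov \cite[Section 2.2]{Gro}, and Lemma~\ref{lem:orbits} is a form of his homomorphism theorem for flexible sheaves. For scanning in this language see \cite{RW,Fra}. Kupers \cite{Kup} treats closed manifolds using microflexibility and delooping. Moving labels to the base point is the device behind the quasifibration proofs that descend from Dold--Thom \cite{DT}. The cut points of Section~\ref{sec:grp} are Segal's \cite{Seg73}, and his method is used equivariantly in \cite[Theorem 3]{RS}. The step that we have not found elsewhere is the wall argument for arbitrary closed sets.

The results we quote are Theorems~\ref{thm:B} and~\ref{thm:BF}, standard facts on NDR pairs and realization, and, for (2) and (3), the classical theory of classifying spaces of monoids. None of them concerns configuration spaces or $G$-manifolds.

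\subsection{Notations}
\begin{itemize}
\item Spaces are compactly generated and weak Hausdorff. An \emph{equivalence} is a weak homotopy equivalence, and $\|-\|$ is fat realization.
\item $K,L$ denote closed $G$-invariant sets, and $U,O$ denote open $G$-invariant sets. Parameter spaces have trivial action.
\item $X$ and $Y$ are nondegenerately based $G$-spaces. Thus each has an invariant function $u$ to $[0,1]$ with $u^{-1}(0)=*$, and a based $G$-homotopy $h$ with $h_0=\mathrm{id}$ and $h_1(x)=*$ whenever $u(x)<1$.
\end{itemize}
The hypotheses and constructions of Theorem~\ref{thm:main} restrict to subgroups. It is therefore enough to prove its conclusions on $G$-fixed points.

\section{Preliminaries on simplicial sets and germs}

\subsection{Simplicial sets}
We use the simplicial form of Quillen's Theorem B and the connected case of the Bousfield--Friedlander theorem.

\begin{thm}[{\cite[Lemma 1.4.B]{Wal}}]\label{thm:B}
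Let $E\to B$ be a map of simplicial sets. Suppose that for every simplex $\Delta^q\to B$ and every vertex $j$ of $\Delta^q$, the inclusion $\{j\}\times_BE\to\Delta^q\times_BE$ is an equivalence. Then the fibers of $E\to B$ map by equivalences to its homotopy fibers.
\end{thm}

The hypothesis is stable under base change, so every pullback of such a map is a homotopy pullback.

\begin{thm}[{\cite[Theorem B.4]{BF}}]\label{thm:BF}
If a square of bisimplicial sets is, in each degree, a homotopy pullback of connected simplicial sets, then its diagonal is a homotopy pullback.
\end{thm}

An inclusion $F'\subset F$ is an equivalence if every finite subcomplex $\Gamma\subset F$ can be deformed into $F'$ with $\Gamma\cap F'$ staying in $F'$. In our examples a $q$-simplex is an object depending continuously on a parameter in $\Delta^q$. Continuous deformations of these objects, compatible with faces and degeneracies, give simplicial homotopies in the usual way. We also need the familiar principle of small simplices.

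\begin{lem}\label{lem:small}
Let $F'\subset F$ be presheaves on the category of standard simplices and affine maps. Suppose that each element of $F(\Delta^q)$ pulls back into $F'$ along all affine maps with sufficiently small image. Then $F'\to F$ is an equivalence of simplicial sets.
\end{lem}

\begin{proof}
Represent a relative homotopy class by a simplicial map $(\Gamma,\Gamma')\to(F,F')$ from a finite pair of ordered simplicial complexes. An iterated barycentric subdivision of $\Gamma$ has two maps to $\Gamma$ that are affine on simplices: the last vertex map and the identity. For a fine subdivision, pulling back along the linear homotopy between them deforms the class into $F'$ and keeps $\Gamma'$ in $F'$.
\end{proof}

\subsection{Local functors}

\begin{defn}
Let $N$ be a $G$-manifold. A contravariant functor $F$ from the closed invariant subsets of $N$ to simplicial sets is \emph{local} if:
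\begin{enumerate}
\item[(a)] $F(\varnothing)=*$, and $F(K_1\cup K_2)$ is the homotopy pullback of $F(K_1)$ and $F(K_2)$ over $F(K_1\cap K_2)$;
\item[(b)] $\colim_jF(K_j)\cong F(\bigcap_jK_j)$ for every decreasing sequence $(K_j)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:orbits}
If a map $F\to F'$ of local functors is an equivalence on every orbit $Gm\subset N$, then it is an equivalence on every $K\subset N$.
\end{lem}

\begin{proof}
There are invariant functions $f_1,\dots,f_d\colon N\to[0,1]$ that separate orbits. Indeed, take a bounded nonequivariant embedding $\iota\colon N\to\bR^r$ and rescale the coefficients of the polynomial $\prod_{g\in G}(z_0+\langle\iota(gm),z\rangle)$ in $z_0,\dots,z_r$.

We prove the claim for all $K$ on which $f_{i+1},\dots,f_d$ are constant, by induction on $i$. For $i=0$, such a set is empty or an orbit. For the inductive step, fix a vertex of $F'(K)$. For a closed interval $J\subset[0,1]$, let $E(J)$ be the homotopy fiber of $F\to F'$ on $K\cap f_i^{-1}(J)$ over the restriction of this vertex. Each $E(\{t\})$ is weakly contractible by induction. Hence, by (a), every partition $0=t_0<\dots<t_l=1$ gives an equivalence
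\[
E([0,1])\longrightarrow\prod_{j=1}^lE([t_{j-1},t_j]).
\]
Consider a map $S^k\to E([0,1])$ with $k\ge-1$. By (b), each $t$ has a neighborhood $J$ such that the composite to $E(J)$ extends over the disk. So it extends in every factor of a fine partition, and therefore in $E([0,1])$. Thus $E([0,1])$ is weakly contractible.
\end{proof}

\subsection{Germs of maps}
For $K\subset M$, let $\Psi_Y(K)$ be the simplicial set with
\[
\Psi_Y(K)_q=\colim_{U\supset K}\{\text{$G$-maps }\Delta^q\times U\to Y\text{ equal to $*$ outside a compact subset of }M\}.
\]
This construction takes based $G$-homotopy equivalences in $Y$ to equivalences.

\begin{lem}\label{lem:maps}
The functor $\Psi_Y$ is local. If $K$ is a closed invariant submanifold, then restriction $\Psi_Y(K)\to\Sing\Map_*(K^+,Y)^G$ is an equivalence.
\end{lem}

\begin{proof}
Suppose that germs along $K_1$ and $K_2$ agree on $O\supset K_1\cap K_2$. They glue over the union of $O$ with small disjoint neighborhoods of $K_1\setminus O$ and $K_2\setminus O$. So unions go to strict pullbacks. A map on $U\supset\bigcap K_j$ that is trivial outside an invariant compact set $M_0$ extends trivially to $U\cup(M\setminus M_0)$, and this set contains $K_j$ for large $j$. The same applies to an equality of two maps. This gives (b).

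Restriction from $K$ to $L\subset K$ is a Kan fibration, which gives (a). Indeed, identify a horn inclusion with $P\times0\subset P\times[0,1]$. Given $f(p,t,m)$ on $O\supset L$ and a compatible $f_0(p,m)$ near $K$, choose an invariant function $\lambda\colon M\to[0,1]$ supported in $O$ and equal to $1$ near $L$. A lift is $f(p,t\lambda(m),m)$ on $O$ and $f_0(p,m)$ elsewhere.

If $K$ is a submanifold, radial contraction of an invariant tubular neighborhood shows that $\Psi_Y(K)$ restricts by a homotopy equivalence to the complex of compactly supported $G$-maps $\Delta^q\times K\to Y$. The homotopy $h$ preserves this complex and deforms $\Sing\Map_*(K^+,Y)^G$ into it.
\end{proof}

\section{Germs of configurations}

\subsection{Families of particles}
Fix $M$ and $X$. A \emph{particle} is a pair $(e,x)\in\cE_M\times X$. Its \emph{position} is $e(0)$, and it is \emph{visible} if $x\ne*$. The disks of different particles will be allowed to overlap. We carry them along only in order to scan.

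\begin{defn}
A \emph{list} over a space $P$ is a $G$-map $a\colon S\times P\to\cE_M\times X$, where $S$ is a finite $G$-set, such that for each $p$ the particles $a(i,p)$ have distinct positions.

A \emph{family} $\xi$ on $U$ over $P$ assigns to each $p\in P$ a set of visible particles with positions in $U$, subject to two conditions. First, all positions lie in one compact subset of $M$. Second, $P\times U$ is covered by open sets $P'\times O$ on which $\xi$ \emph{agrees} with a list over $P'$. This means that for $p\in P'$ the two have the same visible particles with positions in $O$. We put
\[
\Phi(K)_q=\colim_{U\supset K}\{\text{families on $U$ over }\Delta^q\}.
\]
\end{defn}

Families glue over finite open covers of $U$. So the first paragraph of the proof of Lemma~\ref{lem:maps} shows that $\Phi$ satisfies (b) and takes unions to strict pullbacks.

\begin{lem}\label{lem:list}
Locally on $\Delta^q$, a simplex $\xi$ of $\Phi(K)$ is the germ along $K$ of a single list. Near $p\in\Delta^q$, the list may be chosen so that its positions at $p$ lie in $K$ and are limits of positions of $\xi$.
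\end{lem}

\begin{proof}
Let $S$ be the set of $m\in K$ such that $\xi$ is nonempty on every neighborhood of $(p,m)$. It is invariant, locally finite in the closed set $K$, and relatively compact. Hence it is finite. For one $m$ in each orbit of $S$, choose a list that agrees with $\xi$ near $(p,m)$, and keep the entries whose positions at $p$ lie in $Gm$. Together these form a list over a compact neighborhood of $p$, which agrees with $\xi$ near every point of $p\times K$. Both are empty outside a compact subset of $M$, so the tube lemma finishes the proof.
\end{proof}

\subsection{The wall lemma}
We treat two situations together.
\begin{enumerate}
\item[(A)] $X$ is $G$-connected, $N=M$, and $\pr\colon M\to N$ is the identity.
\item[(B)] $X$ is arbitrary, $M=N\times\bR$ with the product framing, and $\pr\colon M\to N$ is the projection. We identify $N$ with $N\times0$ and call the second coordinate \emph{height}.
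\end{enumerate}
In either case, a list $a$ over $\Delta^q$ can be \emph{faded}. By this we mean that there is a homotopy of lists $a_t$, with $a_0=a$, that does not change the projections of the positions to $N$, and such that $a_1$ has no visible particle in some neighborhood of $N$. In case (A), choose an index $i$ in each orbit of $S$, contract its label $\Delta^q\to X^{G_i}$ to the base point, and extend equivariantly. In case (B), translate all particles upward until their heights exceed $1$.

A fading can be cut off by any invariant function $\lambda\colon N\to[0,1]$. Put
\[
a_\lambda(i,p)=a_{\lambda(n)}(i,p),\qquad n=\pr(\text{position of }a(i,p)).
\]
This is again a list, because particles with the same projection are evaluated at the same time.

\begin{lem}\label{lem:wall}
Assume \textup{(A)} or \textup{(B)}. Let $L\subset K\subset N$, and let $\Delta^q\to\Phi(L)$ be the germ of a list $a$. Put $E=\Delta^q\times_{\Phi(L)}\Phi(K)$, and let $E_j$ be its fiber over a vertex $j$ of $\Delta^q$. Then $E_j\to E$ is an equivalence.
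\end{lem}

\begin{proof}
A $k$-simplex of $E$ is a pair $(\theta,\xi)$, where $\theta\colon\Delta^k\to\Delta^q$ is simplicial and $\xi\in\Phi(K)_k$ agrees with $\theta^*a$ near $L$. Let $\Gamma\subset E$ be a finite subcomplex. Represent its germs by compatible families on a single $U\supset K$, with $\xi=\theta^*a$ on a single $O$, where $L\subset O\subset U$.

Choose an open invariant $O'\subset N$ with $L\subset O'$ and $\overline{O'}\subset O$. Call its frontier in $N$ the \emph{wall}. Choose a fading of $a$, and an invariant function $\lambda\colon N\to[0,1]$ that equals $1$ near the wall and has support in $O\setminus L$.

First we empty the wall. For $0\le t\le1$, define
\[
\xi_t=\theta^*a_{t\lambda}\ \text{ on }O,\qquad \xi_t=\xi\ \text{ on }U\setminus\pr^{-1}(\supp\lambda).
\]
These open sets cover $K$, and the formulas agree on the overlap. We have $\xi_0=\xi$, and $\xi_t=\xi$ near $L$. So $(\theta,\xi)\mapsto(\theta,\xi_t)$ is a homotopy of the inclusion $\Gamma\to E$ over $\Delta^q$.

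Next we exchange the inside. For any simplicial $\theta'\colon\Delta^k\to\Delta^q$, both $\xi_1$ and $\theta'^*a_\lambda$ are empty on a fixed neighborhood of the wall in $M$. So there is a family $\xi[\theta']$ near $K$ that equals $\theta'^*a_\lambda$ over $O'$ and equals $\xi_1$ over $N\setminus O'$. It agrees with $\theta'^*a$ near $L$, so we obtain a simplicial map
\[
\Delta^q\times\Gamma\longrightarrow E,\qquad(\theta',(\theta,\xi))\longmapsto(\theta',\xi[\theta']).
\]
Since $\xi[\theta]=\xi_1$, its restriction to the graph of $\Gamma\to\Delta^q$ is the end of the homotopy above. Thus the inclusion of pairs $(\Gamma,\Gamma\cap E_j)\to(E,E_j)$ factors up to homotopy through $(\Delta^q\times\Gamma,\{j\}\times\Gamma)$. Contracting $\Delta^q$ to $j$ completes a deformation of $\Gamma$ into $E_j$, during which $\Gamma\cap E_j$ stays in $E_j$.
\end{proof}

\begin{prop}\label{prop:local}
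Assume \textup{(A)} or \textup{(B)}. On the closed invariant subsets of $N$, the functor $\Phi$ is local and has connected values.
\end{prop}

\begin{proof}
Consider the strict pullback square for $K_1\cup K_2$, and put $L=K_1\cap K_2$. In each corner, pass to the simplices whose germ along $L$ is given by a single list. The square remains a pullback, and its corners change by equivalences, by Lemmas~\ref{lem:small} and~\ref{lem:list}. The new square is a homotopy pullback by Lemma~\ref{lem:wall} and Theorem~\ref{thm:B}. Finally, a vertex of $\Phi(K)$ is given by a list, and a fading joins it to the empty family.
\end{proof}

\subsection{Relation to configurations of disks}
For $U\subset M$, let $\Phi_c(U)\subset\Phi(M)$ consist of the families whose positions lie in a compact subset of $U$. Let $\Theta(U)\subset\Phi_c(U)$ consist of those given, locally on $\Delta^q$, by lists whose disks are disjoint and contained in $U$.

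To shrink disks we use the $G$-embeddings $\kappa_r(v)=v/\sqrt{1+r^2|v|^2}$ for $r\ge0$, framed by the paths $(d\kappa_t)_{0\le t\le r}$. Here $\kappa_0$ is the identity, and for $r>0$ the image of $\kappa_r$ is the open ball of radius $1/r$.

\begin{lem}\label{lem:disks}
Both inclusions $\Sing(\D_UX)^G\supset\Theta(U)\subset\Phi_c(U)$ are equivalences.
\end{lem}

\begin{proof}
Precomposing all disks with $\kappa_r$ preserves $\Theta(U)$. By Lemma~\ref{lem:list} and compactness, it carries any finite subcomplex of $\Phi_c(U)$ into $\Theta(U)$ for large $r$. This proves the claim on the right.

Applying $h$ to all labels also preserves $\Theta(U)$, so it remains to show that $h_1f\in\Theta(U)$ for each $f\colon\Delta^q\to(\D_UX)^G$. Given $p$, choose $\delta\in(0,1)$ that is not the value of $u$ on a label of $f(p)$. The configurations having no label with $u=\delta$ form an open set. On it, deleting the particles with $u<\delta$ is a continuous $G$-map to $\coprod_k\mathscr{D}_U(k)\times_{\Sigma_k}X^k$. Since $\Sigma_k$ acts freely, the remaining particles of $f$ can be ordered continuously near $p$. The group $G$ permutes them in a locally constant way, so near $p$ they form a list $a$. As $h_1$ sends the deleted labels to the base point, $h_1f$ is given by $h_1a$ there.
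\end{proof}

\section{Nonabelian Poincar\'e duality for $V$-framed manifolds}

\subsection{Scanning map for germs}
Put $\Sigma_\eps X=(S^V/\{|v|\ge\eps\})\wedge X$. For $\delta<\eps$, the collapse maps $\Sigma^VX\to\Sigma_\eps X\to\Sigma_\delta X$ are based $G$-homotopy equivalences. Hence
\[
\Psi(K)=\colim_{\eps\to0}\Psi_{\Sigma_\eps X}(K)
\]
is a local functor, and $\Psi_{\Sigma^VX}\to\Psi$ is an equivalence on every $K$.

Consider a list over a compact space. The images of the closed $\eps$-ball under its embeddings shrink uniformly to their positions as $\eps\to0$. So for small $\eps$ they are disjoint, and \eqref{eq:scan} defines a map to $\Sigma_\eps X$. For the same reason, if two lists agree near $K$, then so do these maps for small $\eps$. By Lemma~\ref{lem:list} we obtain a natural map $s\colon\Phi(K)\to\Psi(K)$.

\begin{lem}\label{lem:stalk}
For every $m\in M$, the map $s\colon\Phi(Gm)\to\Psi(Gm)$ is an equivalence.
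\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $m$, and let $\cE_m=\{e\in\cE_M^H:e(0)=m\}$. We first check that $\cE_m$ is contractible. Since $\mathrm{T}_mM\cong V$, there is an $H$-equivariant chart $V\cong M'\subset M$ centered at $m$. Precomposition with $\kappa_r$ deforms $\cE_m$ into its subspace of embeddings with image in $M'$; a partition of unity gives a large enough $r$ depending continuously on $e$. That subspace is the homotopy fiber of the map $f\mapsto df$ from $H$-embeddings $(V,0)\to(M',m)$ to $H$-maps $V\to GL(V)$. This map is a homotopy equivalence, because $f\mapsto df(0)$ and evaluation at $0$ are homotopy equivalences to $GL(V)^H$. For the first, use $f(tv)/t$ in the chart.

By Lemma~\ref{lem:list}, a simplex of $\Phi(Gm)$ is locally the orbit of one $H$-fixed particle, possibly invisible, whose disk contains $m$. Such a particle can be written uniquely as
\[
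(e(\,\cdot-v),x),\qquad(e,v,x)\in\cE_m\times V^H\times X^H,
\]
and its position is $m$ exactly when $v=0$. Over a compact parameter space, two such particles therefore have the same germ at $m$ if and only if, for some $\eps$, their visible parts agree where $|v|<\eps$. So $\Phi(Gm)_q$ is the colimit over $\eps$ of the sets of functions
\[
\Delta^q\longrightarrow(\cE_m)_+\wedge(\Sigma_\eps X)^H
\]
that lift locally to continuous maps into $\cE_m\times V^H\times X^H$.

Since $\cE_m$ is contractible, forgetting $e$ is a homotopy equivalence onto the subcomplex of $\colim_\eps\Sing(\Sigma_\eps X)^H$ whose simplices lift locally to $V^H\times X^H$. The homotopy $h$ preserves this subcomplex and deforms the whole complex into it. Indeed, a simplex lifts near each point that it does not send to $*$, and near each other point it becomes constant after we apply $h_1$ and halve $\eps$. Finally, forgetting $e$ is the composite of $s$ with evaluation at $m$, and the latter is an equivalence by Lemma~\ref{lem:maps}.
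\end{proof}

\begin{thm}\label{thm:germs}
Assume \textup{(A)} or \textup{(B)}. For every $K\subset N$, the map $s\colon\Phi(K)\to\Psi(K)$ is an equivalence, and $\Psi_{\Sigma^VX}(K)$ is connected.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:orbits}, Proposition~\ref{prop:local} and Lemma~\ref{lem:stalk}.
\end{proof}

From now on we write
\[
Z(Y)=\Map_*(N^+,Y)^G,\qquad Z_0=\colim_{\eps\to0}\Sing Z(\Sigma_\eps X).
\]
The maps $\Sing Z(\Sigma^VX)\to Z_0\leftarrow\Psi(N)$ are equivalences, the second by Lemma~\ref{lem:maps}. We recover the framed case of the approximation theorem of \cite{RS}.

\begin{cor}\label{cor:free}
If $X$ is $G$-connected, then $s\colon(\D_MX)^G\to\Map_*(M^+,\Sigma^VX)^G$ is an equivalence.
\end{cor}

\begin{proof}
We are in case (A). The following diagram commutes, and Lemma~\ref{lem:disks} and Theorem~\ref{thm:germs} supply the remaining marked equivalences.
\[
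\begin{tikzcd}
\Theta(M)\ar[r,"\simeq"]\ar[d,"\simeq"']&\Phi(M)\ar[r,"\simeq"]&\Psi(M)\ar[d,"\simeq"]\\
\Sing(\D_MX)^G\ar[r,"s"]&\Sing Z(\Sigma^VX)\ar[r,"\simeq"]&Z_0
\end{tikzcd}
\]
So $s$ is an equivalence.
\end{proof}

\subsection{The eNPD theorem}\label{sec:NPD}
We give the proof using two statements from the next two subsections.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $X$ is $G$-connected, so is $\D X$: the labels of an $H$-fixed configuration can be moved to the base point one $H$-orbit at a time. Hence Corollary~\ref{cor:free} applies to each $\D^qA$, which is nondegenerately based by Lemma~\ref{lem:cof}. So the first map in
\[
\|(\D_M\D^\bullet A)^G\|\longrightarrow\|Z(Y_\bullet)\|\longrightarrow Z(\B^VA)
\]
is an equivalence. The second is an equivalence by Proposition~\ref{prop:commute}. The composite is also the projection from the fat realization to $(\int_MA)^G$ followed by $p_M^G$. That projection is an equivalence by Lemma~\ref{lem:cof}, so $p_M^G$ is one too.
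\end{proof}

\subsection{Cofibrancy}
The following argument is the usual one \cite[Appendix]{May72}.

\begin{lem}\label{lem:cof}
The $G$-spaces $\D^qA$, $Y_q$ and $\B^VA$ are nondegenerately based. For $\D_M\D^\bullet A$ and for $Y_\bullet$, the map $\|(-)^H\|\to|-|^H$ is an equivalence for every subgroup $H$.
\end{lem}

\begin{proof}
If $(u,h)$ represents $(X,X')$ as a $G$-NDR pair with $*\in X'$, then $\max_iu(x_i)$ and $\D_Mh_t$ do the same for $(\D_MX,\D_MX')$. So $\D_M$ and $\D$, like $\Sigma^V$, preserve nondegenerate base points and $G$-cofibrations.

The unit $X\to\D X$ is a $G$-cofibration. To see this, filter $\D X$ by the number of disks. The $k$th stage is attached along $\mathscr{D}_V(k)\times_{\Sigma_k}(-)$ applied to the inclusion of the fat wedge in $X^k$, which is a $(G\times\Sigma_k)$-cofibration. The first stage is $(\cE_V)_+\wedge X$. So it suffices that the identity be a nondegenerate base point of $\cE_V$. Since $\cE_V$ is metrizable, a $G$-contraction fixing the identity is enough. Deform an embedding $f$ with path $\alpha$ through
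\[
f_t(v)=tf(0)+t^{-1}(f(tv)-f(0)),\qquad\alpha_t(\tau)(v)=\alpha(\tau)(tv).
\]
At $t=0$ we reach a linear map and a path to it from $1$ in $GL(V)$. Now shorten this path to length zero.

It follows that all degeneracies of both simplicial objects are $G$-cofibrations. Hence $\B^VA$ is nondegenerately based. Fixed points commute with realization, so the last claim follows from \cite[Proposition A.1]{Seg74}.
\end{proof}

\subsection{Commuting mapping space and geometric realization}

\begin{prop}\label{prop:commute}
Suppose that $A$ is $G$-connected and $N=M$, or that $M=N\times\bR$. Then $\|Z(Y_\bullet)\|\to Z(\B^VA)$ is an equivalence.
\end{prop}

\begin{proof}
For $K\subset N$, consider the natural map
\[
\diag\Psi_{Y_\bullet}(K)\longrightarrow\Psi_{|Y_\bullet|}(K)
\]
that sends $f\colon\Delta^q\times U\to Y_q$ to $(p,m)\mapsto[f(p,m),p]$. Theorem~\ref{thm:germs}, for $X=\D^qA$, shows that every $\Psi_{Y_q}(K)$ is connected. So the source is local by Lemma~\ref{lem:maps} and Theorem~\ref{thm:BF}. The target is local too. On an orbit with stabilizer $H$, Lemma~\ref{lem:maps} identifies the map with $\|Y_\bullet^H\|\to|Y_\bullet|^H$, which is an equivalence by Lemma~\ref{lem:cof}. By Lemma~\ref{lem:orbits} it is an equivalence for $K=N$, where Lemma~\ref{lem:maps} identifies it with the map in the statement.
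\end{proof}

\subsection{Group completion}\label{sec:grp}
We now work in case (B). We view an $\mathrm{E}_1$-space as a continuous functor $C$ on finite disjoint unions $J\subset\bR$ of open intervals and framed embeddings, taking disjoint unions to products. Its underlying space is $C(\bR)$. Our examples send $J$ to $(\D_{N\times J}X)^G$, to $(\int_{N\times J}A)^G$, and to $(\Omega Z)(J)=\Map_*(J^+,Z)$ for a based space $Z$.

Let $T$ range over the nonempty finite subsets of the set of \emph{cut points} $\{1-1/j:j\ge1\}$, and put $J_T=[\min T,\max T]\setminus T$. For a contravariant functor $T\mapsto F_T$, write
\[
\cB F=\coprod_TF_T\times\Delta^T\big/\sim
\]
for its homotopy colimit. An $\mathrm{E}_1$-space gives such a functor $T\mapsto C(J_T)$. Omitting an inner cut point merges two intervals, and omitting an outer one discards an interval. An $\mathrm{E}_1$-map $f\colon C\to\Omega Z$ has the adjoint
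\[
\hat f\colon\cB C\to Z,\qquad\hat f(c,w)=f(c)(y(w)),\qquad y(w)=\sum_{t\in T}w_t\,t,
\]
where $f(c)$ is extended by the base point outside $J_T$.

\begin{lem}\label{lem:B}
If $\hat f$ is an equivalence, then $f$ is a weak group completion.
\end{lem}

\begin{proof}
We recall why $\cB C$ is the classifying space $\B C$. Every $\mathrm{E}_1$-space is naturally equivalent to one of the form $J\mapsto Q^{\pi_0J}$, with $Q$ a simplicial monoid \cite{BV}. For the latter, $\cB$ is the nerve of the category whose objects are the cut points and whose nonidentity morphisms are a copy of $Q$ from $t$ to $t'$ for each $t<t'$. This is the model of \cite[Section 3]{Seg68}. Its projection to $Q$ is an equivalence on nerves, by Quillen's Theorem A \cite{Qui} in each degree. Indeed, the comma category is the increasing union, over $t'$, of the full subcategories on $(t',1)$ and the $(t,c)$ with $t<t'$, and in these $(t',1)$ is terminal.

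For connected $Z$, the map $\widehat{\mathrm{id}}\colon\cB\Omega Z\to Z$ is then the classical equivalence from the classifying space of the Moore loops \cite[Section 15]{May75}. If $\hat f=\widehat{\mathrm{id}}\circ\cB f$ is an equivalence, then $Z$ is connected and $\B f$ is an equivalence. So $\Omega\B C\to\Omega\B\Omega Z\leftarrow\Omega Z$ are equivalences under $C$.
\end{proof}

\begin{prop}\label{prop:free-grp}
For $C(J)=(\D_{N\times J}X)^G$, the adjoint $\hat s\colon\cB C\to Z(\Sigma^VX)$ of the scanning map is an equivalence.
\end{prop}

\begin{proof}
Put $I=[-1,1]$. For $0<b<a$, the restriction $\Phi(N\times aI)\to\Phi(N\times bI)$ is homotopic to an isomorphism: translate each particle so as to multiply its height by a factor going from $1$ to $b/a$. By property (b), $\Phi(N\times I)\to\Phi(N)$ is therefore an equivalence. Define
\[
\mathrm{ev}\colon\Phi(N\times I)\times\Sing I\longrightarrow Z_0
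\]
by scanning a family and restricting to the given height. At height $0$ this is the composite $\Phi(N\times I)\to\Phi(N)\to\Psi(N)\to Z_0$. So $\mathrm{ev}$ is an equivalence by Theorem~\ref{thm:germs}.

Let $F_T\subset\Phi(N\times I)$ consist of the simplices that are empty near $N\times T$. Then $F_T=\bigcap_{t\in T}F_{\{t\}}$, so $\cB F\to\bigcup_tF_{\{t\}}$ is an equivalence. At a given parameter a list has finitely many heights, so it avoids some cut point at all nearby parameters. By Lemmas~\ref{lem:small} and~\ref{lem:list}, $\cB F\to\Phi(N\times I)$ is an equivalence.

A simplex of $F_T$ splits into its parts below $\min T$, within $J_T$, and above $\max T$. This gives
\[
F_T\cong F_T^-\times F'_T\times F_T^+,\qquad F'_T=\Phi_c(N\times J_T).
\]
The outer factors are contractible, by translating their particles downward or upward out of $N\times I$. So the projection $F\to F'$, which is natural in $T$, is an equivalence. Since $y(w)$ lies in $[\min T,\max T]$, scanning at height $y(w)$ does not see the outer factors for small $\eps$. We obtain a commutative square
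\[
\begin{tikzcd}
\cB F\ar[r,"\simeq"]\ar[d,"\simeq"']&\Phi(N\times I)\times\Sing I\ar[d,"\mathrm{ev}","\simeq"']\\
\cB F'\ar[r]&Z_0
\end{tikzcd}
\]
whose top map is $(\xi,w)\mapsto(\xi,y(w))$. Hence the bottom map is an equivalence. The inclusions of Lemma~\ref{lem:disks} for $U=N\times J_T$ are natural in $T$ and commute with scanning, so they identify the bottom map with $\hat s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $C_q(J)=(\D_{N\times J}\D^qA)^G$ and $C=|C_\bullet|$. Then $p_M^G$ is an $\mathrm{E}_1$-map $p\colon C\to\Omega Z(\B^VA)$. The composite
\[
\|\cB C_\bullet\|\xrightarrow{\ \|\hat s\|\ }\|Z(Y_\bullet)\|\longrightarrow Z(\B^VA)
\]
is an equivalence by Propositions~\ref{prop:free-grp} and~\ref{prop:commute}. It is also the map $\|\cB C_\bullet\|=\cB\|C_\bullet\|\to\cB C$, an equivalence by Lemma~\ref{lem:cof}, followed by $\hat p$. So $\hat p$ is an equivalence, and Lemma~\ref{lem:B} gives (2).

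For (3), apply (2) to $M=(N\times\bR)\times\bR$. The target of $p$ is a loop space, so its components form a group. The source $C$ is now an $\mathrm{E}_2$-space, and hence homotopy commutative. For such $C$, the group completion theorem \cite{MS} states that $H_*(C)[\pi_0(C)^{-1}]\to H_*(\Omega\B C)$ is an isomorphism.
\end{proof}

\end{document}
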